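\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[A short proof of temporal regularity]{A short proof of the temporal regularity of stochastic convolutions in $2$-smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ondrej\'at and Veraar that parabolic stochastic convolutions in a $2$-smooth Banach space $X$ have paths in the Besov-Orlicz space $B^{1/2}_{\Phi_2,\infty}(0,T;X)$, $\Phi_2(x)=\exp(x^2)-1$. The semigroup law takes the place of Fourier analysis and maximal regularity. The proof also removes a logarithmic loss from their moment estimate.
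\end{abstract}

\maketitle

\section{Introduction}

Brownian paths just fail to be H\"older continuous of order $1/2$, but they do have smoothness $1/2$ if their increments are measured in an integral norm. Ciesielski proved this for the $L^p$-norms in \cite{Ci91}, and for the Orlicz norm given by $\Phi_2(x)=\exp(x^2)-1$ in \cite{Ci93}. Thus almost all paths lie in the Besov-Orlicz space $B^{1/2}_{\Phi_2,\infty}(0,T)$. Hyt\"onen and Veraar \cite{HV} extended this to Brownian motions in Banach spaces, and Ondrej\'at, \v Simon and Kupsa \cite{OSK} to continuous local martingales whose quadratic variation is Lipschitz.

Stochastic convolutions were treated by Ondrej\'at and Veraar in \cite{OV}. Later work concerns, among other things, $p$-Laplace systems \cite{Wi}, processes in a finite Wiener chaos \cite{CO} and the exact Orlicz modulus of Brownian motion \cite{Mi}. The purpose of this paper is to give a simpler proof of the main result of \cite{OV}, which reads as follows. The notation is explained in Section \ref{sec:prel}.

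\begin{theorem}[Ondrej\'at and Veraar]\label{thm:intro}
Suppose that $A$ generates an analytic $C_0$-semigroup $S$ on a separable $2$-smooth Banach space $X$, and that $W$ is a cylindrical Brownian motion on a separable Hilbert space $H$. For $f\in L^0_\F(\Omega;L^\infty(0,T;\gamma(H,X)))$, denote by $u_f$ the mild solution of
\[
\mathrm{d}u=Au\ud t+f\ud W,\qquad u(0)=0.
\]
Then almost every path of $u_f$ lies in $B^{1/2}_{\Phi_2,\infty}(0,T;X)$. Moreover, if $f_n\to f$ in probability in the norm of $L^\infty(0,T;\gamma(H,X))$, then $u_{f_n}\to u_f$ in probability in the norm of $B^{1/2}_{\Phi_2,\infty}(0,T;X)$.
\end{theorem}

In Section \ref{sec:conv} we prove this together with all six assertions of the more general \cite[Theorem 5.1]{OV}. They follow from a single inequality: for $p\in[1,\infty)$, $q\in(2,\infty]$ and $\alpha=\frac12-\frac1q$,
\begin{equation}\label{eq:intro}
\|u_f\|_{L^p(\Omega;B^{\alpha}_{\Phi_2,\infty}(0,T;X))}\le C\sqrt p\,\|f\|_{L^p(\Omega;L^q(0,T;\gamma(H,X)))}.
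\end{equation}
The corresponding estimate in \cite{OV} has, in place of $L^p(\Omega)$ on the right, the Orlicz space of the function $x^p\log^{p/2}(x+1)$.

The proof in \cite{OV} has three parts. The indefinite stochastic integral is estimated in every $B^\alpha_{p,\infty}$, and these estimates are summed to reach the Orlicz norm. Next, a deterministic maximal regularity theorem in Besov-Orlicz spaces is established. This needs a Littlewood-Paley description of the spaces, an operator-valued multiplier estimate, extension operators and bounds for the extension by zero. Finally, the stochastic Fubini theorem connects the two results.

We estimate $u=u_f$ directly, by restarting the equation at time $t-\sqrt h$. With $S$, $u$ and $f$ equal to zero for negative times and $0<h\le1$,
\begin{equation}\label{eq:idea}
\begin{aligned}
u(t)-u(t-h)={}&\big[S(\sqrt h)-S(\sqrt h-h)\big]u(t-\sqrt h)\\
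&+\int_{t-\sqrt h}^t\big[S(t-s)-S(t-s-h)\big]f(s)\ud W(s).
\end{aligned}
\end{equation}
By analyticity, the operator in the first term has norm $O(\sqrt h)$, so this term has the right size path by path. The second term is an integral over a short interval. Chebyshev's inequality therefore controls its Orlicz norm outside an event of probability $O(\sqrt h)$, which is summable along $h=4^{-n}$. Beyond basic facts on semigroups and stochastic integrals, the only result we quote is Seidler's form of the Burkholder-Davis-Gundy inequality \cite{Se}, on which \cite{OV} relies as well.

Several ingredients are borrowed. Second moment bounds along a geometric sequence of scales appear in \cite{HV}, and subtracting conditional expectations to obtain orthogonality comes from the proof of \cite[Theorem 3.2]{OV}. Tail bounds for the Orlicz modulus at a single scale are used in \cite[Section 3]{Mi} under independence assumptions. Cutting a stochastic convolution at an intermediate scale is a familiar device for the stochastic heat equation, see e.g.\ \cite{KSXZ}. The passage from bounded to general integrands is Lenglart's argument, see \cite[Proposition IV.4.7]{RY} and \cite[Remark 3.4]{OV}. To our knowledge, the use of \eqref{eq:idea} in place of maximal regularity is new, and so is \eqref{eq:intro}.

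\section{Preliminaries}\label{sec:prel}

\subsection{Orlicz spaces}
Let $\cN:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $\cN(0)=0$. The Luxemburg norm of a strongly measurable $X$-valued function $g$ on a measure space $(U,\mu)$ is
\[
\|g\|_{L^{\cN}(U;X)}=\inf\Big\{\lambda>0:\int_U\cN(\|g\|/\lambda)\ud\mu\le1\Big\}\in[0,\infty].
\]
We write $\|g\|_{\cN}$ if $U=(0,1)$, and we reserve $\|\cdot\|_r$ for $L^r$-norms over the probability space. The next lemma is a version of the usual power series argument.

\begin{lemma}\label{lem:series}
Let $Z\ge0$ and $0\le F\le1$ be random variables with $\|Z\|_r\le\sqrt r\,\|F\|_r$ for all $r\in[2,\infty)$. Then
\[
\Big\|\Phi_2\Big(\frac{Z}{5\sqrt p}\Big)\Big\|_p\le\frac12\|F\|_p,\qquad p\in[1,\infty).
\]
\end{lemma}

\begin{proof}
Since $k^k\le e^kk!$ and $F^{2k}\le F$, the left-hand side is at most
\[
\sum_{k\ge1}\frac{\|Z\|_{2kp}^{2k}}{k!\,(25p)^k}
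\le\sum_{k\ge1}\frac{(2k)^k}{k!\,25^k}\|F^{2k}\|_p
\le\|F\|_p\sum_{k\ge1}\Big(\frac{2e}{25}\Big)^k\le\frac12\|F\|_p.\qedhere
\]
\end{proof}

\subsection{Besov-Orlicz spaces on intervals}
For $\alpha\in(0,1)$, the space $B^\alpha_{\cN,\infty}(0,T;X)$ consists of the functions for which
\[
\|g\|_{B^\alpha_{\cN,\infty}(0,T;X)}=\|g\|_{L^{\cN}(0,T;X)}+\sup_{0<h<T}h^{-\alpha}\|g(\cdot+h)-g\|_{L^{\cN}(0,T-h;X)}
\]
is finite. This is the norm used in \cite{OV}. The choice $\cN(x)=x^p$ gives $B^\alpha_{p,\infty}(0,T;X)$.

Translations are continuous with respect to convergence in measure, so by Fatou's lemma the norm of the increment is lower semicontinuous in $h$. In particular, the supremum may be taken over rational $h$, and the Besov-Orlicz norm of a measurable process is a random variable. Expressions such as the two sides of \eqref{eq:intro} always denote norms of such $[0,\infty]$-valued random variables.

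Throughout, functions of time are extended by zero to $(-\infty,0)$, and
\[
D_hg(t)=g(t)-g(t-h).
\]
The reduction to a geometric sequence of steps $h$ is standard. We include its proof.

\begin{lemma}\label{lem:scales}
Let $c_\alpha=1+3/(1-4^{-\alpha})$. For every strongly measurable $g:(0,1)\to X$,
\[
\|g\|_{B^\alpha_{\cN,\infty}(0,1;X)}\le c_\alpha\sup_{n\ge0}4^{n\alpha}\|D_{4^{-n}}g\|_{\cN}.
\]
\end{lemma}

\begin{proof}
Call the supremum $R$. Since $D_1g=g$ on $(0,1)$, we have $\|g\|_{\cN}\le R$. The function $\rho(h)=\|D_hg\|_{\cN}$ is lower semicontinuous as above, and it is subadditive because $D_{h+k}g=D_hg+(D_kg)(\cdot-h)$. Write $h\in(0,1)$ as $\sum_{n\ge m}a_n4^{-n}$ with $a_n\in\{0,1,2,3\}$ and $a_m\ne0$. Then
\[
\|g(\cdot+h)-g\|_{L^{\cN}(0,1-h;X)}\le\rho(h)\le3R\sum_{n\ge m}4^{-n\alpha}\le\frac{3Rh^\alpha}{1-4^{-\alpha}}.\qedhere
\]
\end{proof}

\subsection{Stochastic integrals and convolutions}
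From now on $X$, $H$, $S$ and $W$ are as in Theorem \ref{thm:intro}, and $(\F_t)_{t\ge0}$ is the underlying filtration. That $X$ is $2$-smooth means that $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+c\|y\|^2$ for some $c$ and all $x,y\in X$. We refer to \cite{NVW} for the stochastic integral and for the space $\gamma(H,X)$ of $\gamma$-radonifying operators. Recall that $\|VR\|_{\gamma(H,X)}\le\|V\|\|R\|_{\gamma(H,X)}$ for bounded operators $V$ on $X$.

Seidler's inequality (\cite{Se}, see also \cite[Theorem 3.1]{CW}) states that there is a constant $K\ge1$, depending only on $X$, such that
\begin{equation}\label{eq:BDG}
\Big\|\int_a^bg\ud W\Big\|_r\le K\sqrt r\,\big\|\,\|g\|_{L^2(a,b;\gamma(H,X))}\big\|_r
\end{equation}
for all $r\in[2,\infty)$, $0\le a<b$ and all progressive $g$ with paths in $L^2(a,b;\gamma(H,X))$. We also use that the stochastic integral is local: if two integrands coincide on an event, then their integrals coincide a.s.\ on that event.

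Fix $T>0$ and $q\in(2,\infty]$, and put
\[
\alpha=\tfrac12-\tfrac1q,\qquad E_q=L^q(0,T;\gamma(H,X)),\qquad B=B^\alpha_{\Phi_2,\infty}(0,T;X).
\]
Let $L^0_\F(\Omega;E_q)$ be the set of progressive $\gamma(H,X)$-valued processes with almost all paths in $E_q$. Every integrand admitted in \cite{OV} has such a version. For $f$ in this set, the mild solution $u_f$ is the stochastic convolution
\[
S\diamond f(t)=\int_0^tS(t-s)f(s)\ud W(s),\qquad t\in[0,T].
\]
It is adapted and continuous in probability, and we choose a progressive version (see \cite[Chapter 3]{DPZ}). By Fubini's theorem, $\|S\diamond f\|_B$ is a.s.\ the same for all such versions.

\section{Temporal regularity for bounded integrands}\label{sec:bounded}

The following tail bound is the core of the paper.

\begin{proposition}\label{prop:key}
There is a constant $C_0$, depending only on $X$, $S$, $T$ and $q$, with the following property. If $f\in L^0_\F(\Omega;E_q)$ and $F:=\|f\|_{E_q}\le1$ a.s., then
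\[
\P\big(\|S\diamond f\|_B>C_0\sqrt p\big)\le6\,\E F^{2p},\qquad p\in[1,\infty).
\]
\end{proposition}

\begin{proof}
Write $u=S\diamond f$. We may assume that $T=1$. Indeed, passing to $S(Tt)$, $T^{1/q}f(Tt)$ and $T^{-1/2}W(Tt)$ preserves $F$ and turns $u$ into $T^{-\alpha}u(Tt)$. By convexity, this change of time alters Luxemburg norms by a factor of at most $\max\{T,T^{-1}\}$.

Since $S$ is analytic, there is an $M\ge1$ such that $\|S(r)\|\le M/4$ and $\|rS'(r)\|\le M/4$ for $r\in(0,1]$ (see \cite[Theorem II.4.6]{EN}). Using the first bound if $r\le2h$ and the second if $r>2h$, we get
\begin{equation}\label{eq:analytic}
\|D_hS(r)\|\le M\min\{1,h/r\},\qquad r,h\in(0,1].
\end{equation}
As $1/\alpha\ge2$, we have $\int_0^\infty\min\{1,h/r\}^{1/\alpha}\ud r\le2h$. H\"older's inequality with $\frac12=\alpha+\frac1q$ therefore gives
\begin{equation}\label{eq:holder}
\|D_hS(t-\cdot)f\|_{L^2(0,t;\gamma(H,X))}\le2Mh^\alpha F,\qquad t,h\in(0,1].
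\end{equation}

\emph{Step 1: Restarting the equation.}
For $n\ge0$ put $h=4^{-n}$ and $\ell=2^{-n}$, and define the progressive process
\[
v_n(t)=D_hu(t)-D_hS(\ell)\,u(t-\ell),\qquad t\in[0,1].
\]
We have $D_hu(t)=\int_0^tD_hS(t-s)f(s)\ud W(s)$. Since $\ell\ge h$, the semigroup law gives $D_hS(t-s)=D_hS(\ell)S(t-\ell-s)$ for $s\le t-\ell$. Hence, for every $t$,
\begin{equation}\label{eq:window}
v_n(t)=\int_{(t-\ell)^+}^tD_hS(t-s)f(s)\ud W(s)\quad\text{a.s.}
\end{equation}
Now $v_0=u$ on $(0,1)$, and $\|D_hS(\ell)\|\le M\sqrt h\le Mh^\alpha$ by \eqref{eq:analytic}. Thus
$\|D_hu\|_{\Phi_2}\le\|v_n\|_{\Phi_2}+Mh^\alpha\|v_0\|_{\Phi_2}$, and Lemma \ref{lem:scales} yields the pathwise bound
\begin{equation}\label{eq:pathwise}
\|u\|_B\le c_\alpha(1+M)\sup_{n\ge0}4^{n\alpha}\|v_n\|_{\Phi_2}.
\end{equation}

\emph{Step 2: A single scale.}
Fix $n$ and $p$. Put $\lambda_n=10KM\sqrt{2p}\,4^{-n\alpha}$, $\cG_j=\F_{(j\ell)^+}$ and
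\[
\xi(t)=\Phi_2\big(\|v_n(t)\|/\lambda_n\big)^p,\qquad
\eta_j=\frac1\ell\int_{(j-1)\ell}^{j\ell}\xi(t)\ud t,\qquad 1\le j\le2^n.
\]
Let $t\in((j-1)\ell,j\ell]$ and $G\in\cG_{j-2}$. Then $G\in\F_{(t-\ell)^+}$, so $\one_G$ can be moved inside the integral \eqref{eq:window}. By \eqref{eq:BDG} and \eqref{eq:holder},
\[
\|\one_Gv_n(t)\|_r\le2KMh^\alpha\sqrt r\,\|\one_GF\|_r,\qquad r\in[2,\infty).
\]
Lemma \ref{lem:series}, with exponent $2p$, gives $\E(\one_G\xi(t)^2)\le\frac14\E(\one_GF^{2p})$. Averaging over $t$ and using Jensen's inequality, we obtain
\[
\E(\eta_j^2\,|\,\cG_{j-2})\le\tfrac14\E(F^{2p}\,|\,\cG_{j-2})\le\tfrac14\quad\text{a.s.}
\]
Consequently, the variables $d_j=\eta_j-\E(\eta_j\,|\,\cG_{j-2})$ satisfy
\[
d_j\ge\eta_j-\tfrac12\quad\text{a.s.},\qquad \E d_j^2\le\E\eta_j^2\le\tfrac14\E F^{2p}.
\]
Since $d_i$ is $\cG_i$-measurable, $\E(d_id_j)=0$ whenever $i\le j-2$. It follows that $\E(\sum_jd_j)^2\le3\sum_j\E d_j^2$.

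Suppose that $\|v_n\|_{\Phi_2}>\lambda_n$. Then $\int_0^1\xi^{1/p}\ud t>1$ by the definition of the Luxemburg norm, and so $\ell\sum_j\eta_j=\int_0^1\xi\ud t>1$ by Jensen's inequality. Hence, by Chebyshev's inequality,
\[
\P\big(\|v_n\|_{\Phi_2}>\lambda_n\big)\le\P\Big(\ell\sum_{j=1}^{2^n}d_j>\frac12\Big)\le12\ell^2\sum_{j=1}^{2^n}\E d_j^2\le3\cdot2^{-n}\,\E F^{2p}.
\]
Summing over $n\ge0$ and using \eqref{eq:pathwise} proves the claim with $C_0=15KM(1+M)c_\alpha$.
\end{proof}

\section{Temporal regularity of stochastic convolutions}\label{sec:conv}

We can now prove the general result. Items (i)--(vi) are the assertions of \cite[Theorem 5.1]{OV}, in the same order. The restrictions $p>1$ and $\alpha\ne\frac1p$ made there are not needed.

\begin{theorem}\label{thm:main}
Let $S$ be an analytic $C_0$-semigroup on a separable $2$-smooth Banach space $X$, let $T>0$ and $q\in(2,\infty]$, and let $\alpha$, $E_q$ and $B$ be as in Section \ref{sec:prel}. There is a constant $C$, depending only on $X$, $S$, $T$ and $q$, such that
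\begin{equation}\label{eq:main}
\|S\diamond f\|_{L^p(\Omega;B)}\le C\sqrt p\,\|f\|_{L^p(\Omega;E_q)}
\end{equation}
for all $f\in L^0_\F(\Omega;E_q)$ and $p\in[1,\infty)$. Moreover, for all such $f$ and $p$ and all $\varepsilon,\delta>0$,
\begin{enumerate}[(i)]
\item $S\diamond f\in B$ a.s.,
\item $\|S\diamond f\|_{L^{2p}(\Omega;B^\alpha_{p,\infty}(0,T;X))}\le C_p\|f\|_{L^{2p}(\Omega;E_q)}$,
\item $\E\|S\diamond f\|_B\le C\|f\|_{L^\infty(\Omega;E_q)}$,
\item $\|S\diamond f\|_{L^{\Phi_2}(\Omega;B)}\le5C\|f\|_{L^\infty(\Omega;E_q)}$,
\item $\P(\|S\diamond f\|_B>\varepsilon,\ \|f\|_{E_q}\le\delta)\le2\exp\{-(5C\delta)^{-2}\varepsilon^2\}$,
\item $\|S\diamond f\|_{L^p(\Omega;B)}\le3C\sqrt p\,\|f\|_{L^{N_p}(\Omega;E_q)}$,
\end{enumerate}
where $C_p$ depends only on $C$, $T$ and $p$, and $N_p(x)=x^p\log^{p/2}(x+1)$.
\end{theorem}

\begin{proof}
Put $F_t=\|f\|_{L^q(0,t;\gamma(H,X))}$ and $F=F_T$. The process $(F_t)$ starts at zero and is adapted, non-decreasing and left-continuous, also when $q=\infty$. For $\delta>0$, the process
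\[
f^\delta(t)=\one_{\{F_t\le\delta\}}f(t)
\]
is therefore progressive and satisfies $\|f^\delta\|_{E_q}\le\min\{\delta,F\}$. It coincides with $f$ on $\{F\le\delta\}$, so by locality and Fubini's theorem,
\begin{equation}\label{eq:local}
\|S\diamond f^\delta\|_B=\|S\diamond f\|_B\quad\text{a.s.\ on }\{F\le\delta\}.
\end{equation}
Proposition \ref{prop:key}, applied to $f^\delta/\delta$, now gives
\begin{align*}
\P\big(\|S\diamond f\|_B>C_0\sqrt p\,\delta\big)&\le\P(F>\delta)+6\,\E\big(\min\{1,F/\delta\}^{2p}\big)\\
&\le7\,\E\big(\min\{1,F/\delta\}^{2p}\big).
\end{align*}
We integrate this against $p\delta^{p-1}\ud\delta$ over $(0,\infty)$. Since
\[
\int_0^\infty p\delta^{p-1}\min\{1,F/\delta\}^{2p}\ud\delta=2F^p,
\]
the result is $\E\|S\diamond f\|_B^p\le14(C_0\sqrt p)^p\,\E F^p$. This proves \eqref{eq:main} with $C=14C_0$.

(ii): Choose $b_p$ with $x^p\le b_p(1+\Phi_2(x))$ for $x\ge0$. Then $\|g\|_{L^p(I;X)}^p\le b_p(T+1)\|g\|_{L^{\Phi_2}(I;X)}^p$ on every interval $I\subseteq(0,T)$. So $B$ embeds in $B^\alpha_{p,\infty}(0,T;X)$, and we apply \eqref{eq:main} with exponent $2p$.

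(iii): Take $p=1$ in \eqref{eq:main}.

(iv): By homogeneity, assume that $\|f\|_{L^\infty(\Omega;E_q)}=1$. By \eqref{eq:main}, the variable $Z=\|S\diamond f\|_B/C$ satisfies $\|Z\|_r\le\sqrt r$ for all $r\ge2$. Lemma \ref{lem:series}, with $p=1$ and the constant $1$ in the role of $F$, gives $\E\Phi_2(Z/5)\le1$.

(v) and (i): By (iv), $\E\exp\{(5C\delta)^{-2}\|S\diamond f^\delta\|_B^2\}\le2$. Markov's inequality and \eqref{eq:local} give (v). Letting first $\varepsilon\to\infty$ and then $\delta\to\infty$ gives (i).

(vi): Since $x^p\le2^p+N_p(x)$ for $x\ge0$, we have $\|F\|_p\le3\|F\|_{L^{N_p}(\Omega)}$, and \eqref{eq:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $q=\infty$ in Theorem \ref{thm:main}. The first assertion is (i). By linearity and (v),
\[
\P(\|u_{f_n}-u_f\|_B>\varepsilon)\le\P(\|f_n-f\|_{E_\infty}>\delta)+2\exp\{-(5C\delta)^{-2}\varepsilon^2\}.
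\]
Let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{remark}
The constant in (ii) can also be taken of order $\sqrt p$. Indeed, since $x^2\le\Phi_2(x)$, the inequality $\int_0^1\xi\ud t>1$ in Step 2 follows as well from $\|v_n\|_{L^r(0,1;X)}>\lambda_n$ for any $r\in[1,2p]$. Step 1 is valid for every $\cN$. Hence Proposition \ref{prop:key} and \eqref{eq:main} hold with $B^\alpha_{r,\infty}(0,T;X)$ in place of $B$, uniformly in such $r$. For $A=0$ this recovers the growth in $p$ obtained for indefinite stochastic integrals in \cite[Theorem 3.2]{OV}.
\end{remark}

\end{document}
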